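\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\WWW}{\mathcal{W}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title[Uniqueness and mixing beyond specification]{Uniqueness and mixing of equilibrium states beyond specification}
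\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Climenhaga and Thompson proved that a potential on a shift space has a unique equilibrium state when specification and the Bowen property hold away from a summable collection of obstructions. We show that it is enough to be able to join two good words, and that the equilibrium state is then Bernoulli up to a period. The summability condition is optimal up to logarithmic factors. For H\"older potentials with a pressure gap we obtain a spectral gap, and hence exponential mixing, the central limit theorem and analyticity of pressure, although the shift may have no periodic points. This answers questions of Climenhaga about coded shifts and power-free shifts. When the good words have specification, we also prove a uniqueness theorem that puts no bound on the obstructions and so applies at phase transitions.
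\end{abstract}

\maketitle

\section{Introduction}

Given a shift space $(X,\sigma)$ on a finite alphabet and a continuous potential $\ph$, an invariant probability measure $\mu$ is called an \emph{equilibrium state} if $h(\mu)+\int\ph\,d\mu$ is as large as possible. Such measures always exist. We study when there is only one, and how well it mixes.

Bowen \cite{Bo74} obtained uniqueness from specification and a distortion bound, now called the Bowen property. Climenhaga and Thompson \cite[Theorem C]{CT13} required these only on part of the language. They split each word into a prefix, a good core and a suffix. They assume that the good words retain specification when prefixes and suffixes of any bounded length are attached, that $\ph$ has the Bowen property on good words, and that the normalised partition sums of the prefixes and suffixes are summable. We improve their theorem in three ways.
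\begin{itemize}
\item The specification hypothesis can be reduced to joining \emph{two} good words, and the equilibrium state is Bernoulli up to a period (Theorem~\ref{thm:main}). Under the original hypotheses the period is $1$.
\item If $\ph$ is H\"older and the partition sums decay exponentially, the same hypothesis gives exponential mixing, the central limit theorem and analyticity of pressure (Theorem~\ref{thm:gap}).
\item If the good words have specification, no growth condition is needed to show that at most one ergodic equilibrium state is compatible with them (Theorem~\ref{thm:free}).
\end{itemize}
The first two results have the following consequences.

\begin{thma}\label{thm:apps}\leavevmode
\begin{enumerate}
\item Let $d\geq2$ and $\beta>12$. The measure of maximal entropy of the $\beta$-power-free shift on $d$ letters is Bernoulli. It has exponential decay of correlations and satisfies the central limit theorem for H\"older observables.
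\item Let $X$ be a coded shift and $\ph$ a H\"older potential. Suppose that the subwords of the generators have pressure less than $P(\ph)$. Then the unique equilibrium state is Bernoulli and exponentially mixing up to a period, it satisfies the central limit theorem, and the pressure is analytic at $\ph$ in every H\"older direction.
\end{enumerate}
\end{thma}

Part (1) answers the question in \cite[Remark 1.3]{Cl25}. Part (2) does not assume that the generators are uniquely decipherable, and it answers \cite[Question 1.9]{Cl18}. The third result applies to the non-Bowen potentials of \cite[\S3.2]{CT13}.

\begin{thma}\label{thm:grid}
Let $X$ have specification and let $Y\subset X$ be a subshift. Let $\ph=\ph_r+\ph_0$, where $\ph_r$ has the Bowen property and $\ph_0$ is continuous and constant on the cylinder of every word that does not occur in $Y$. Then at most one ergodic equilibrium state for $\ph$ is not supported on $Y$.
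\end{thma}

In \cite{CT13}, uniqueness is proved for these potentials when $P(Y,\ph)<P(X,\ph)$. Theorem~\ref{thm:grid} also covers the case of equality, where phase transitions occur.

We now describe the closest earlier work. The criterion was extended to homeomorphisms and flows in \cite{CT16}. Pacifico, Yang and Yang \cite{PYY} showed that, given a pressure gap, specification is needed only on the good core. For $\ph=0$, Pavlov \cite[Theorem 3.2]{Pa22} proved uniqueness by joining two words, assuming a uniform counting bound and that every ergodic measure of maximal entropy gives definite weight to good words. Climenhaga \cite{Cl25} proved uniqueness for $\ph=0$ from summability, by joining four arbitrary good words and any number of good words of equal length. The uniqueness statement in Theorem~\ref{thm:main} is a moderate step beyond these results.

Less was known about mixing. Wang \cite{Wan} gives a criterion for the K-property in the Climenhaga--Thompson framework, and the Bernoulli property is proved for certain geodesic flows in \cite{CCESW}. Austin \cite{Au} approaches the Bernoulli property through differentiability of the pressure. The conclusions of Theorem~\ref{thm:gap} were obtained by Climenhaga \cite[Theorem 1.1]{Cl18} from a countable Markov model. He assumes that gluing stays inside the good collection, and that this collection is closed under unions and intersections of overlapping words. Theorem~\ref{thm:gap} needs neither assumption. In this generality no Markov model can exist, because power-free shifts have no periodic points.

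For Theorem~\ref{thm:main} we build a Carath\'eodory measure from two-sided cylinders, as in \cite{Cl24}, and show that it sees every way of gluing a typical past to a typical future. Hopf's argument then gives uniqueness, and a theorem of Berbee gives the Bernoulli property. For Theorem~\ref{thm:gap}, a Baire argument replaces the synchronising word of Bertrand \cite{Ber}. A procedure modelled on Young's coupling \cite{Yo} then writes a set of futures as a \emph{signed} sum of copies of itself, and this identity takes the place of a tower. Theorem~\ref{thm:free} uses a Kraft inequality to show that the information function is cohomologous to $P(\ph)-\ph$, which is also the key step in the uniqueness theorem of Buzzi and Sarig \cite{BS} for Markov shifts.

In \S\ref{sec:results} we give definitions and state the main results. In \S\ref{sec:examples} we deduce Theorems~\ref{thm:apps} and~\ref{thm:grid} and describe an example showing that summability is nearly optimal. The main results are proved in \S\S\ref{sec:pfmain}--\ref{sec:pffree}, and the example is verified in \S\ref{sec:pfexample}.

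\section{Definitions and statement of results}\label{sec:results}

\subsection{Notation and general definitions}

Let $A$ be a finite alphabet and $X\subset A^\ZZ$ a shift space with language $\LLL$. A one-sided shift with $\sigma X=X$ has the same language as its natural extension, so our results apply to it too. For $\DDD\subset\LLL$, let $\DDD_n$ be the set of words of length $n$ in $\DDD$. For $\xi\in X$, put $\xi_{[i,j)}=\xi_i\cdots\xi_{j-1}$, and let $[w]=\{\xi\mid\xi_{[0,|w|)}=w\}$.

The \emph{past} and \emph{future} of $\xi$ are $\xi^-=\xi_{(-\infty,0)}$ and $\xi^+=\xi_{[0,\infty)}$. We write $X^\pm$ for the sets of futures and pasts, and $\nu^\pm$ for the corresponding marginals of a measure $\nu$. We use $x$ for pasts, $y$ for futures, and juxtaposition for concatenation; in $xwy$ the word $w$ begins at coordinate $0$. Deleting the last $j$ symbols of $x$ gives the past $x^{(j)}$.

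Let $P(\ph)$ be the topological pressure and $S_n\ph=\sum_{j<n}\ph\circ\sigma^j$. The \emph{weight} of a word and of a collection of words are
\[
\omega(w)=\exp\Big(\sup_{[w]}S_{|w|}\ph-|w|P(\ph)\Big),\qquad \omega(\DDD)=\sum_{w\in\DDD}\omega(w).
\]
Thus $\omega(\DDD_n)$ is the quantity $\Lambda_n(\DDD,\ph)e^{-nP(\ph)}$ of \cite{CT13}. We have $\omega(vw)\leq\omega(v)\omega(w)$ and $\frac1n\log\omega(\LLL_n)\to0$. We call $\DDD$ \emph{thin} if $\omega(\DDD_n)$ decays exponentially, that is, if the pressure of $\ph$ on $\DDD$ is less than $P(\ph)$.

An ergodic measure $\nu$ is \emph{Bernoulli up to the period $p$} if there is a partition $X_0,\dots,X_{p-1}$ of $X$ with the following properties, modulo null sets. The sets are cyclically permuted by $\sigma$; each is determined by $\xi^-$ and also by $\xi^+$; and the process of $p$-blocks is weak Bernoulli under the normalised restriction $\nu_i$ of $\nu$ to $X_i$. By \cite{FO}, each $(X_i,\sigma^p,\nu_i)$ is then isomorphic to a Bernoulli shift. We use the following result.

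\begin{theorem}[Berbee \cite{Be}; see {\cite[\S4]{Br}}]\label{thm:berbee}
Let $\nu$ be ergodic. Suppose that for some $n\geq0$ the joint law of $\xi^-$ and $(\sigma^n\xi)^+$ is not singular with respect to $\nu^-\times\nu^+$. Then $\nu$ is Bernoulli up to a period.
\end{theorem}

\subsection{Specification properties and regularity conditions}

\begin{definition}
A collection $\GGG\subset\LLL$ has \emph{$k$-gluing} if there is $t$ such that for all $v^1,\dots,v^k\in\GGG$ there are words $u^i$ with $|u^i|\leq t$ and $v^1u^1v^2\cdots u^{k-1}v^k\in\LLL$. It has \emph{(W)-specification} if one $t$ works for all $k$, and \emph{(S)-specification} if moreover we can take $|u^i|=t$. An integer $n$ is an \emph{exact gap} for $\GGG$ if for all $v,w\in\GGG$ there is $u\in\LLL_n$ with $vuw\in\LLL$.
\end{definition}

\begin{definition}
The potential $\ph$ has the \emph{Bowen property on $\GGG$} if there is $V$ such that $S_{|v|}\ph$ varies by at most $V$ on $[v]$ for every $v\in\GGG$.
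\end{definition}

H\"older potentials have the Bowen property on $\LLL$. A \emph{decomposition} $\LLL=\CCC^p\GGG\CCC^s$ consists of three collections such that every word of $\LLL$ can be written as $cvs$ with $c\in\CCC^p$, $v\in\GGG$ and $s\in\CCC^s$. We may and do assume that each collection contains the empty word. We put
\[
a_n=\omega\big((\CCC^p\cup\CCC^s)_n\big).
\]

\begin{definition}\label{def:regular}
An ergodic measure $\nu$ is \emph{$\GGG$-regular} if there are $M\in\NN$ and a Borel set $Z$ with $\nu(Z)>0$ such that, whenever $n>2M$ and $\xi\in Z\cap\sigma^{-n}Z$, we have $\xi_{[i,n-k)}\in\GGG$ for some $0\leq i,k\leq M$.
\end{definition}

\subsection{Main results}

\begin{thma}\label{thm:main}
Let $X$ be a shift space and $\ph\in C(X)$. Suppose there is a decomposition $\LLL=\CCC^p\GGG\CCC^s$ such that
\begin{enumerate}[\upshape(I)]
\item $\GGG$ has $2$-gluing;
\item $\ph$ has the Bowen property on $\GGG$;
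\item $\sum_n a_n<\infty$.
\end{enumerate}
Then $\ph$ has a unique equilibrium state $\mu$, and the following hold.
\begin{enumerate}[\upshape(a)]
\item There is $K'$ such that $\mu[w]\leq K'\omega(w)$ for all $w\in\LLL$. If $\GGG$ has $3$-gluing, there is $K>0$ such that $\mu[v]\geq K\omega(v)$ for all $v\in\GGG$.
\item The measure $\mu$ is Bernoulli up to a period $p$, and $p$ divides the difference of any two exact gaps for $\GGG$.
\end{enumerate}
\end{thma}

\begin{thma}\label{thm:gap}
Let $\ph$ be H\"older. Suppose there is a decomposition $\LLL=\CCC^p\GGG\CCC^s$ in which $\GGG$ has $2$-gluing and $\CCC^p\cup\CCC^s$ is thin. Let $\mu$ and $p$ be as in Theorem~\ref{thm:main}, and let $\psi,\psi'$ be real H\"older functions.
\begin{enumerate}[\upshape(a)]
\item For each $i$, the correlation $\int\psi\cdot\psi'\circ\sigma^{pn}\,d\mu_i-\int\psi\,d\mu_i\int\psi'\,d\mu_i$ decays exponentially in $n$.
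\item Under $\mu$, the sums $n^{-1/2}(S_n\psi-n\int\psi\,d\mu)$ converge in law to a centred normal distribution. Its variance is zero if and only if $\psi-\int\psi\,d\mu=g-g\circ\sigma$ for some $g\in L^2(\mu)$.
\item The function $s\mapsto P(\ph+s\psi)$ is real analytic near $0$.
\end{enumerate}
\end{thma}

\begin{thma}\label{thm:free}
Let $X$ be a shift space and $\ph\in C(X)$. Suppose that $\GGG\subset\LLL$ has (W)-specification and that $\ph$ has the Bowen property on $\GGG$. Then at most one ergodic equilibrium state for $\ph$ is $\GGG$-regular. If there is one, it is Bernoulli up to a period.
\end{thma}

\begin{remark}
Let $\GGG(M)$ be the set of words $cvs\in\LLL$ with $|c|,|s|\leq M$. In \cite[Theorem C]{CT13}, condition (I) is replaced by (S)-specification for every $\GGG(M)$, say with gap $t_M$. Theorem~\ref{thm:main} then applies with $\GGG(M)$ in place of $\GGG$, and (a) is the weak Gibbs property of \cite{CT13}. For large $M$ the collection $\GGG(M)$ contains words of lengths $1$ and $2$. Gluing one of these between two good words shows that $2t_M+1$ and $2t_M+2$ are exact gaps. So under the hypotheses of \cite{CT13}, the measure $\mu$ is Bernoulli.
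\end{remark}

\begin{remark}
Suppose we have a decomposition and an ergodic measure $\nu$. Assume that with positive probability $\xi^+$ has only finitely many prefixes in $\CCC^p$, and that with positive probability $\xi^-$ has only finitely many suffixes in $\CCC^s$. Then $\nu$ is $\GGG$-regular. Indeed, bound the lengths of these prefixes and suffixes on sets of positive measure, and let $Z$ consist of the points that reach the first set within a bounded forward time and the second within a bounded backward time. Thus, under the hypotheses of Theorem~\ref{thm:free}, uniqueness can fail only if some ergodic equilibrium state sees infinitely many obstructions starting, or infinitely many ending, at almost every position.
\end{remark}

\begin{remark}
Proposition~\ref{prop:sharp} shows that (III) cannot be replaced by $a_n=O(n^{-1}\log n)$. In particular, $a_n=O(n^{-\alpha})$ guarantees uniqueness when $\alpha>1$ and does not when $\alpha<1$. We do not decide what happens in the remaining logarithmic window, for instance when $a_n=O(1/n)$.
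\end{remark}

\section{Symbolic examples}\label{sec:examples}

\subsection{Power-free shifts}

The $\beta$-power-free shift $X$ consists of the sequences on $d$ letters that contain no power of exponent at least $\beta$. Let $\GGG$ be the set of words in $\LLL$ with no nonempty fourth power as a prefix or suffix. Let $\CCC^p=\CCC^s=\CCC$ be the set of concatenations of fourth powers in $\LLL$. For $d\geq2$ and $\beta>12$, Climenhaga \cite[\S2.1]{Cl25} proves that this is a decomposition, that $h(\CCC)<h(X)$, and that any four words of $\GGG$ can be joined by connecting words of one fixed length $T$.

Since $\GGG$ contains words of lengths $1$ and $2$, both $2T+1$ and $2T+2$ are exact gaps. Theorems~\ref{thm:main} and~\ref{thm:gap} therefore apply with $p=1$, which proves Theorem~\ref{thm:apps}(1). They apply equally to every H\"older $\ph$ with $\sup\ph-\inf\ph<h(X)-h(\CCC)$.

\subsection{Coded shifts}

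Let $X$ be the closure of the set of bi-infinite concatenations of words from a set $\FFF$ of generators. Let $\GGG$ be the set of finite concatenations of generators, and let $\CCC^p=\CCC^s$ be the set of subwords of generators. This is a decomposition, and $\GGG$ has $2$-gluing with $t=0$. The hypothesis of Theorem~\ref{thm:apps}(2) says that $\CCC^p$ is thin, so the conclusion follows from Theorems~\ref{thm:main} and~\ref{thm:gap}.

\subsection{Non-Bowen potentials}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Let $\nu_1,\nu_2$ be ergodic equilibrium states not supported on $Y$. Choose words $b^1,b^2$ that do not occur in $Y$ and have $\nu_i[b^i]>0$. Let $\GGG$ be the set of words that end in $b^1$ or $b^2$. It has (W)-specification because $\LLL$ does.

If $v\in\GGG$ and $0\leq j\leq|v|-\max_i|b^i|$, then $v_{[j,|v|)}$ does not occur in $Y$, so $\ph_0\circ\sigma^j$ is constant on $[v]$. Hence $\ph$ has the Bowen property on $\GGG$. The set of points whose past ends in $b^i$ shows that $\nu_i$ is $\GGG$-regular. By Theorem~\ref{thm:free}, $\nu_1=\nu_2$.
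\end{proof}

\subsection{The summability condition}

Use the alphabet $\{\mathtt0,\mathtt1,\mathtt a,\mathtt b\}$ and put $m_j=\lfloor2^jj^{-3/4}\rfloor$ for $j\geq1$. Let $X$ be the coded shift with generators
\[
\mathtt1\qquad\text{and}\qquad\mathtt a^j\mathtt0^\ell\mathtt b^j\quad(j\geq1,\ 1\leq\ell\leq m_j).
\]
Let $e^{\ph}$ equal $1$ on $[\mathtt0]$, equal $\frac12$ on $[\mathtt a]\cup[\mathtt b]$, and equal $1-\sum_jm_j4^{-j}\in(0,1)$ on $[\mathtt1]$.

\begin{proposition}\label{prop:sharp}
This locally constant potential has at least two ergodic equilibrium states. There is a decomposition with $\GGG=\{\mathtt0^n\mid n\geq0\}$ and $a_n=O(n^{-1}\log n)$.
\end{proposition}

Here $\GGG$ has (S)-specification, so only (III) fails in Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:pfmain}

We write $\lesssim$ and $\asymp$ for inequality and equality up to a positive constant factor. Put $b=\|\ph-P(\ph)\|_\infty$. Suppose $w\in\LLL$ is a concatenation of $v^1,\dots,v^k\in\GGG$ and of other words of total length $\ell$. The Bowen property gives
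\begin{equation}\label{eqn:bowen}
\omega(w)\geq e^{-kV-b\ell}\,\omega(v^1)\cdots\omega(v^k).
\end{equation}

\subsection{Estimates of partition sums}

\begin{lemma}\label{lem:count}
There is $Q\geq1$ such that $\omega(\LLL_n)\leq Q$ for all $n$.
\end{lemma}

\begin{proof}
Put $g_n=\omega(\GGG_n)$ and $S=\omega(\CCC^p)\omega(\CCC^s)<\infty$. The decomposition gives $\omega(\LLL_n)\leq S\max_{j\leq n}g_j$. Gluing is injective on $\GGG_n\times\GGG_n$, so by \eqref{eqn:bowen},
\[
\sum_{i=0}^t\omega(\LLL_{2n+i})\geq e^{-2V-bt}g_n^2.
\]
Put $\kappa=e^{-2V-bt}/((t+1)S)$. For every $n$ there is then $n'\leq2n+t$ with $\kappa g_{n'}\geq(\kappa g_n)^2$. Iterating gives $n_r\leq2^r(n+t)$ with $\kappa g_{n_r}\geq(\kappa g_n)^{2^r}$. Since $g_j$ grows subexponentially, we must have $\kappa g_n\leq1$.
\end{proof}

Call a finite Borel measure on $X$, $X^-$ or $X^+$ \emph{dominated} if there is $C$ such that, for every word $w$ and every position, the set of sequences showing $w$ at that position has measure at most $C\omega(w)$.

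\begin{lemma}\label{lem:dominated}
Every ergodic equilibrium state is dominated. Every dominated invariant probability measure is an equilibrium state.
\end{lemma}

\begin{proof}
Let $\nu$ be an ergodic equilibrium state, and let $\DDD\subset\LLL_n$ have $\nu$-measure $\alpha\geq\frac12$. The entropy of the partition into $n$-cylinders is at least $nh(\nu)$. Together with Jensen's inequality this gives
\[
0\leq\sum_{z\in\LLL_n}\nu[z]\log\frac{\omega(z)}{\nu[z]}\leq\alpha\log\omega(\DDD)+(1-\alpha)\log Q+\log2.
\]
Hence $\omega(\DDD)\geq1/(4Q)$.

Fix $w$ and $\eps>0$. For large $n$, the ergodic theorem lets us take $\DDD$ to be the set of words containing $w$ at least $(\nu[w]-\eps)n$ times. The words showing $w$ at a given position have total weight at most $Q^2\omega(w)$. So $(\nu[w]-\eps)/(4Q)\leq Q^2\omega(w)$, which proves the first claim.

For the second, integrate $-\log\nu[\xi_{[0,n)}]\geq-\log C-\log\omega(\xi_{[0,n)})$, divide by $n$, and use the uniform continuity of $\ph$.
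\end{proof}

\begin{lemma}\label{lem:H}
There is a dominated invariant measure $H$ on $X$ such that $\lambda\leq CH$ for every measure $\lambda$ on $X$ that is dominated with constant $C$.
\end{lemma}

\begin{proof}
For $E\subset X$, let $H_r(E)$ be the infimum of $\sum_j\omega(w^j)$ over countable covers of $E$ by cylinders $\sigma^{-i_j}[w^j]$ that specify all coordinates in $[-r,r]$. Then $H=\lim_rH_r$ is a metric outer measure, so it defines a Borel measure. It is invariant because $H_{r-1}(\sigma^{\pm1}E)\leq H_r(E)$. Extending $w$ on both sides in all possible ways gives $H(\sigma^{-i}[w])\leq Q^2\omega(w)$. The inequality $\lambda\leq CH$ holds for each $H_r$ by definition.
\end{proof}

\subsection{Gluing pasts to futures}

Define the closed sets
\begin{align*}
E_M^-&=\{x\in X^-\mid x\text{ has no suffix in $\CCC^s$ of length greater than }M\},\\
K^-&=\{x\in X^-\mid\text{every finite suffix of $x$ is a suffix of a word in }\GGG\}.
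\end{align*}
Define $E_M^+,K^+\subset X^+$ in the same way, using prefixes and $\CCC^p$. By (I) and compactness, any element of $K^-\cup\GGG$ can be joined to any element of $K^+\cup\GGG$ by a word of length at most $t$, so that all subwords of the result lie in $\LLL$.

\begin{lemma}\label{lem:K}
Let $\lambda$ be a dominated measure on $X^-$. Then $\lambda(X^-\setminus E_M^-)\lesssim\sum_{\ell>M}a_\ell$, and almost every $x\in E_M^-$ has $x^{(j)}\in K^-$ for some $j\leq M$. The symmetric statements hold on $X^+$.
\end{lemma}

\begin{proof}
The first claim is immediate. In the same way, the measure of the set where $x_{[-n,0)}$ has a prefix in $\CCC^p$ longer than $n/2$ tends to $0$. So almost every $x$ lies outside this set for infinitely many $n$. If also $x\in E_M^-$, then for such $n$ the good core of $x_{[-n,0)}$ has length at least $n/2-M$ and is a suffix of $x^{(j)}$ for some $j\leq M$. Some $j$ occurs infinitely often.
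\end{proof}

By invariance, $\nu^\pm(K^\pm)>0$ for every ergodic equilibrium state $\nu$.

Let $\nu_1,\nu_2$ be ergodic equilibrium states and let $w\in\LLL$. Restrict $\nu_1^-\times\nu_2^+$ to $\{(x,y)\mid xwy\in X\}$, and let $\lambda_w$ be its image under $(x,y)\mapsto xwy$. Let $\lambda_w^M$ be the part of $\lambda_w$ that comes from $E_M^-\times E_M^+$. Define $\omega_-(w)$ like $\omega(w)$, but with an infimum in place of the supremum.

\begin{lemma}\label{lem:glue}
For every $M$ there is $C_M$ such that $\omega_-(w)\lambda_w^M\leq C_MH$ for all $w$. In particular, $\lambda_w\ll H$.
\end{lemma}

\begin{proof}
Fix a cylinder $\sigma^{-i}[z]$ and let $n$ be large. For $(x,y)\in E_M^-\times E_M^+$, decompose
\[
x_{[-n,0)}=cvs,\qquad y_{[0,n)}=s'v'c',
\]
where $v,v'\in\GGG$, $c\in\CCC^p$, $c'\in\CCC^s$ and $|s|,|s'|\leq M$. Outside a set whose measure tends to $0$ as $n\to\infty$, we have $|c|,|c'|\leq n/2$.

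Fix such $c$ and $c'$. If $xwy\in\sigma^{-i}[z]$, then $z'=vs\,w\,s'v'$ is a word in $\LLL$ of a fixed length that shows $z$ at a fixed position. The pairs $(x,y)$ that produce a given $z'$ have measure $\lesssim\omega(c)\omega(vs)\omega(s'v')\omega(c')$. The Bowen property gives
\[
\omega_-(w)\,\omega(vs)\,\omega(s'v')\leq e^{2V+4bM}\omega(z').
\]
The words $z'$ have total weight at most $Q^2\omega(z)$. Summing over $c,c'$ by (III) and letting $n\to\infty$, we get $\omega_-(w)\lambda_w^M(\sigma^{-i}[z])\leq C_M\omega(z)$. Now apply Lemma~\ref{lem:H}. The last claim follows because $\lambda_w^M$ increases to $\lambda_w$.
\end{proof}

\subsection{Uniqueness and the Gibbs property}

Every pair in $K^-\times K^+$ can be joined, so $\lambda_u\neq0$ for some word $u$. At $\lambda_u$-almost every point, the backward Birkhoff averages of continuous functions converge to their $\nu_1$-integrals, and the forward averages converge to their $\nu_2$-integrals. Since $H$ is finite and invariant, the two limits agree $H$-almost everywhere. Lemma~\ref{lem:glue} gives $\nu_1=\nu_2$.

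Ergodic components of equilibrium states are equilibrium states, so there is a unique equilibrium state $\mu$. By Lemmas~\ref{lem:dominated} and~\ref{lem:H}, $\mu$ is dominated and $H$ is a positive multiple of $\mu$. Thus
\begin{equation}\label{eqn:maximal}
\lambda\lesssim\mu\quad\text{for every dominated measure $\lambda$ on $X$.}
\end{equation}

Suppose that $\GGG$ has $3$-gluing, and fix $M$ with $\mu^\pm(K^\pm\cap E_M^\pm)>0$. Let $v\in\GGG$. For every $(x,y)\in K^-\times K^+$ there are words $u,u'$ of bounded length with $xuvu'y\in X$. For some choice of $u,u'$, the mass of $\lambda^M_{uvu'}$ is therefore bounded below independently of $v$. Since $\omega_-(uvu')\gtrsim\omega(v)$, Lemma~\ref{lem:glue} gives $\mu[v]\gtrsim\omega(v)$. This proves (a).

\subsection{The Bernoulli property}

We have $0\neq\lambda_u\ll\mu$. So a nonzero part of $\mu^-\times\mu^+$ is absolutely continuous with respect to the joint law of $\xi^-$ and $(\sigma^{|u|}\xi)^+$. By Theorem~\ref{thm:berbee}, $\mu$ is Bernoulli up to a period $p$.

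Write the index $i\in\ZZ/p\ZZ$ of the set $X_i$ containing $\xi$ as $\pi^-(\xi^-)=\pi^+(\xi^+)$. Since $\lambda_w\ll\mu$, almost every pair with $xwy\in X$ has $\pi^+(y)-\pi^-(x)\equiv|w|$. If $n$ is an exact gap, it follows that $\pi^+(y)-\pi^-(x)\equiv n$ almost everywhere on $K^-\times K^+$. This set has positive measure, which proves (b).\qed

\section{Proof of Theorem~\ref{thm:gap}}\label{sec:pfgap}

Extend $\ph$ to a H\"older function on $A^\ZZ$. By Sinai's lemma \cite[Lemma 1.6]{Bo75}, after adding a H\"older coboundary and a constant we may assume that $\ph$ is a H\"older function on $A^\NN$ and that $P(\ph)=0$. In this section we put $\omega(w)=\sup_{y\in A^\NN}e^{S_{|w|}\ph(wy)}$. This changes the weights by a bounded factor, so Lemma~\ref{lem:count} still holds for some $Q$. We now have $\omega(vw)\leq\omega(v)\omega(w)\lesssim\omega(vw)$ for all words.

A quantity is \emph{exponentially small} if it is at most $Ce^{-\delta n}$ for some $C,\delta>0$.

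\subsection{Two large deviation estimates}

\begin{lemma}\label{lem:LD}
Let $\chi\in C(X)$ and $\eps>0$. The words $z\in\LLL$ such that $|S_{|z|}\chi-|z|\int\chi\,d\mu|>\eps|z|$ somewhere on $[z]$ form a thin collection.
\end{lemma}

\begin{proof}
If not, then along a sequence of lengths the words with a deviation of one fixed sign have total weight $e^{o(n)}$. Apply the construction in the proof of the variational principle \cite[Theorem 9.10]{Wal} to these words. It gives an invariant measure $\nu$ with $h(\nu)+\int\ph\,d\nu\geq0$ and $|\int\chi\,d\nu-\int\chi\,d\mu|\geq\eps$. This contradicts uniqueness.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $\BBB$ be thin, let $\lambda$ be dominated and let $\eta>0$. For all large $N$, the following event has exponentially small measure, uniformly over intervals $I$ of $n$ coordinates: more than $\eta n$ positions of $I$ are covered by occurrences of words from $\BBB$ longer than $N$.
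\end{lemma}

\begin{proof}
Suppose $\omega(\BBB_\ell)\leq Ce^{-2\delta\ell}$. A minimal family of occurrences covering these positions splits into two disjoint families. So there are disjoint occurrences that meet $I$ and have total length more than $\eta n/2$. For prescribed positions and lengths $\ell_1,\dots,\ell_k$, this has measure $\lesssim\prod_iQ\omega(\BBB_{\ell_i})$. The place of an occurrence of length $\ell$ is determined by its first position in $I$ and one of at most $\ell$ offsets. The total measure is therefore
\[
\lesssim e^{-\delta\eta n/2}\Big(1+\sum_{\ell>N}CQ\ell e^{-\delta\ell}\Big)^n,
\]
which is exponentially small when $N$ is large.
\end{proof}

\subsection{Conformal measures}

\begin{lemma}\label{lem:conformal}
There are dominated measures $m^\pm$ on $X^\pm$ such that $\mu^\pm\lesssim m^\pm$ and
\begin{equation}\label{eqn:conformal}
m^+(vE)=\int_Ee^{S_{|v|}\ph(vy)}\,dm^+(y),\qquad m^-(E'v)\asymp\omega(v)\,m^-(E')
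\end{equation}
for all words $v$ and Borel sets with $vE\subset X^+$ and $E'v\subset X^-$. The restriction $\widehat m$ of $m^-\times m^+$ to $X$ satisfies $\widehat m\lesssim\mu$.
\end{lemma}

\begin{proof}
Carry out the construction of Lemma~\ref{lem:H} on $A^\NN$, using cylinders $[w]$ with $|w|\geq r$, and restrict the result to $X^+$. As before, $m^+$ is dominated and $\mu^+\lesssim m^+$. Covers of $E$ correspond to covers of $aE$ for a letter $a$, and $\omega(aw)/\omega(w)$ lies between the extreme values of $e^\ph$ on $[aw]$. Cutting $E$ into small pieces gives the first formula for $|v|=1$, and the general case follows by iteration. For $m^-$ use left-infinite sequences and $\omega(wv)\asymp\omega(w)\omega(v)$. The same relation shows that $\widehat m$ is dominated, so \eqref{eqn:maximal} applies.
\end{proof}

Put $F(x)=\{y\mid xy\in X\}$. Call a past $x$ \emph{alive} if $m^+(F(x))>0$, and define alive futures symmetrically. Let $\mu(\cdot\mid x)$ be the conditional law of the future given the past. We need three facts and their mirror images.
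\begin{enumerate}[({A}1)]
\item If $xv$ is alive, then so is $x$.
\item Every $x\in K^-$ is alive. There is $\kappa_0>0$ such that $m^+\{y\mid vy\in X^+\}\geq\kappa_0$ for all $v\in\GGG$.
\item For each word $c$, we have $\mu(c\mid x)>0$ for $m^-$-almost every $x$ such that $xc$ is alive.
\end{enumerate}
The first follows from \eqref{eqn:conformal}. So does the second, because we can glue to every point of $K^+$, and $m^+(K^+)>0$. For the third, the set of $\xi\in[c]$ with $\mu(c\mid\xi^-)=0$ is $\mu$-null, hence $\widehat m$-null.

\subsection{A rectangle}

Fix $M\geq1$ with $m^\pm(K^\pm\cap E_M^\pm)>0$. By (A2) and \eqref{eqn:conformal}, there are words $c^\pm$ of length $M$ such that the sets
\begin{align*}
S^-&=\{x\in X^-\mid xc^-\text{ is alive and lies in }E_M^-\},\\
S^+&=\{y\in X^+\mid c^+y\text{ is alive and lies in }E_M^+\}
\end{align*}
have positive measure. Let $\bar S^\pm$ be the support of the restriction of $m^\pm$ to $S^\pm$.

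By Lemma~\ref{lem:K}, almost every $x\in S^-$ enters $K^-$ when some prefix of $c^-$ is appended, and symmetrically for $S^+$. So almost every pair in $S^-\times S^+$ can be joined by a word of length at most $2M+t$. Each set $\{(x,y)\mid xuy\in X\}$ is closed, so finitely many of these sets cover $\bar S^-\times\bar S^+$. One of them has nonempty relative interior. Thus there are a word $u$ and cylinders $O^\pm\subset X^\pm$ such that
\begin{equation}\label{eqn:rectangle}
R^-uR^+\subset X,\qquad\text{where }R^\pm=\bar S^\pm\cap O^\pm\text{ and }m^\pm(S^\pm\cap O^\pm)>0.
\end{equation}
Almost every point of $S^\pm\cap O^\pm$ lies in $R^\pm$. By \eqref{eqn:conformal}, the exceptional sets remain null when finitely many symbols are added or deleted, and we ignore them below.

Whether $xc^-$ is alive may depend on the remote past. The next lemma shows that a local test rarely gives a false positive, because forbidding a likely word again and again costs entropy.

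\begin{lemma}\label{lem:local}
For every $\eta>0$ there is a clopen set $U^-\subset X^-$ such that $\mu^-(S^-\setminus U^-)<\eta$ and
\[
m^-\{x\mid x^{(j)}\in U^-\setminus S^-\text{ for more than $\eta n$ values of }j\in[0,n)\}
\]
is exponentially small. There is a clopen set $U^+\subset X^+$ with the symmetric properties.
\end{lemma}

\begin{proof}
Write $c=c^-$. By (A3), choose $\kappa\in(0,1)$ with $\mu^-\{x\in S^-\mid\mu(c\mid x)\leq2\kappa\}<\eta/2$. Put $\gamma=-\frac{\eta}{3M}\log(1-\kappa)$. For large $N$, define a Markov kernel on letters and extend it to words by
\[
q(a\mid x)=\Big(1-\frac1N\Big)\mu(a\mid x_{[-N,0)})+\frac1{N\#A},\qquad q(z\mid x)=\prod_{i<|z|}q(z_i\mid xz_{[0,i)}).
\]
Use the uniform distribution when the conditioning word has measure zero. By martingale convergence, as $N\to\infty$ we have $q(c\mid x)\to\mu(c\mid x)$ almost everywhere on the set where the latter is positive. The continuous function $\chi(\xi)=\ph(\xi)-\log q(\xi_0\mid\xi^-)$ satisfies $\limsup_N\int\chi\,d\mu\leq\int\ph\,d\mu+h(\mu)=0$. Let
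\[
U^-=\{x\mid q(c\mid x)>\kappa,\text{ and $xc$ has no suffix in $\CCC^s$ with length in }(M,N]\}.
\]
Fix $N$ so large that $\mu^-(S^-\setminus U^-)<\eta$ and $\int\chi\,d\mu<\gamma/4$. We also require that Lemma~\ref{lem:cover} applies, with $\eta/4$ and $N-M$, to $m^-$ and the thin collection $\{w\in\LLL\mid wc\in\CCC^s\}$. By Lemma~\ref{lem:LD}, all $z\in\LLL_n$ outside a thin collection satisfy
\begin{equation}\label{eqn:q}
\omega(z)\lesssim e^{\gamma n/2}q(z\mid x')\quad\text{whenever }x'z\in X^-.
\end{equation}

Let $x$ belong to the set in the statement. If $x^{(j)}\in U^-\setminus S^-$, then either $x^{(j)}c$ is not alive, or it has a suffix in $\CCC^s$ longer than $N$. Outside an exponentially small set, the second alternative holds for at most $\eta n/4$ values of $j$. Put $\ell=\lceil\eta n/4\rceil$. By Lemma~\ref{lem:K}, (A1) and (A2), we may discard another exponentially small set and assume that $x^{(\ell)}$ is alive.

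Write $x=x'z$ with $|z|=n$. Call an index $i\in[0,n-\ell-M]$ \emph{blocked} if $q(c\mid x'z_{[0,i)})>\kappa$ and $x'z_{[0,i)}c$ is not alive. For large $n$ there are at least $\eta n/3$ blocked indices. By (A1), we have $z_{[i,i+M)}\neq c$ at every one of them.

Now fix $x'$ and choose $z\in A^n$ at random according to $q(\cdot\mid x')$. Whether $i$ is blocked depends only on $z_{[0,i)}$. If it is, then $z_{[i,i+M)}\neq c$ has conditional probability less than $1-\kappa$. In the event described above, some residue class modulo $M$ contains at least $\eta n/(3M)$ blocked indices. Reading $z$ in blocks of length $M$ along each class, we see that this event has probability at most $M(1-\kappa)^{\eta n/(3M)}=Me^{-\gamma n}$.

By \eqref{eqn:q}, the words $z$ in question have exponentially small total weight, uniformly in $x'$. Integrating over $x'$ and using \eqref{eqn:conformal} completes the proof for $U^-$. We used only the properties of $m^-$ that are symmetric under time reversal, so the same proof gives $U^+$.
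\end{proof}

\subsection{Long-range constraints are rare}

\begin{proposition}\label{prop:overlap}
The following quantity is exponentially small:
\[
\Delta_n=\sum_{z\in\LLL_n}\omega(z)\,(m^-\times m^+)\{(x,y)\mid xz\in X^-,\ zy\in X^+,\ xzy\notin X\}.
\]
\end{proposition}

\begin{proof}
Give the triples $(x,z,y)$ with $z\in\LLL_n$, $xz\in X^-$ and $zy\in X^+$ the measure $m^-\times\omega\times m^+$. By \eqref{eqn:conformal}, its images under the maps to $xz$, $z$ and $zy$ are $\lesssim m^-$, $\omega$ and $m^+$ respectively.

By \eqref{eqn:rectangle} and $\widehat m\lesssim\mu$, the set $(S^-\cap O^-)u(S^+\cap O^+)$ has $\mu$-measure $\gamma_0>0$. Apply Lemma~\ref{lem:local} with $\eta=\gamma_0/6$. The clopen set $X\cap(U^-\cap O^-)u(U^+\cap O^+)$ has measure at least $\gamma_0-2\eta$. By Lemma~\ref{lem:LD}, outside a thin collection the word $z$ shows at least $(\gamma_0-3\eta)n-O(1)$ visits to this set.

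Outside an exponentially small set of triples, Lemma~\ref{lem:local} shows that at most $2\eta n$ of these visits have the part to the left of $u$ outside $S^-$ or the part to the right outside $S^+$. For large $n$ some visit remains. There the two parts lie in $R^-$ and $R^+$, so $xzy\in X$ by \eqref{eqn:rectangle}.
\end{proof}

\begin{lemma}\label{lem:follower}
For $m^-$-almost every $x$ there is a thin collection $\WWW(x)$ such that $F(x)$ is the set of $y\in X^+$ with no prefix in $\WWW(x)$.
\end{lemma}

\begin{proof}
Let $\WWW(x)$ consist of the words $w\in\LLL_{2n}$, $n\geq1$, such that $xw_{[0,n-1)}\in X^-$ and $xw_{[0,n)}\notin X^-$. This describes $F(x)$ because $X$ is closed. By the Borel--Cantelli lemma, it suffices to show that $\int\omega(\WWW(x)_{2n})\,dm^-(x)$ is exponentially small.

Decompose $w=cvs$. The words with $|c|>n/2$ or $|s|>n/2$ have exponentially small total weight. Write each of the others as $w=w'zw''s$, where $|w'|=\lceil n/2\rceil$ and $|w'z|=n-1$. Then $zw''$ is a suffix of $v$. By (A2), the set of $y$ with $zw''y\in X^+$ has measure at least $\kappa_0$. For such $y$ we have
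\[
(xw')z\in X^-,\qquad z(w''y)\in X^+,\qquad(xw')z(w''y)\notin X.
\]
Fix $s$ and sum over $w'$, $z$ and $w''$. By \eqref{eqn:conformal}, these words contribute $\lesssim\omega(s)\Delta_{|z|}$ to the integral. Since $\omega(\CCC^s)<\infty$ and $|z|\geq n/2-2$, the lemma follows from Proposition~\ref{prop:overlap}.
\end{proof}

\begin{lemma}\label{lem:Y}
There is a thin collection $\BBB$ such that $Y=\{y\in X^+\mid y\text{ has no prefix in }\BBB\}$ satisfies $m^+(Y)>0$ and $m^+(Y\setminus R^+)=0$.
\end{lemma}

\begin{proof}
For each $y\in S^+$ the future $c^+y$ is alive. By Fubini's theorem, the set of $x$ for which $F(xc^+)\cap S^+\cap O^+$ has positive measure is not null. Fubini's theorem also shows that for almost every $x$, the future $c^+y$ is alive for almost every $y\in F(xc^+)$. Choose $x$ with both properties such that Lemma~\ref{lem:follower} applies to $xc^+$, and put
\[
Y=\{y\in F(xc^+)\cap O^+\mid c^+y\in E_M^+\}.
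\]
This set has positive measure and lies in $S^+\cap O^+$ modulo a null set. Let $\BBB$ consist of $\WWW(xc^+)$, the nonempty words $w$ with $c^+w\in\CCC^p$, and finitely many words describing the complement of $O^+$.
\end{proof}

\subsection{A signed self-similarity}

Put $Y'=Y\cap R^+$ and $m=m^+$.

\begin{proposition}\label{prop:selfsim}
There are $N\in\NN$, $\rho<1$ and $C$ with the following property. For every $k\geq0$ there are countably many signs $\eps_i$ and words $v^i,b^i$, with $|v^i|\geq k$, $|b^i|=N$ and $v^iY'\subset X^+$, such that
\[
\one_{Y'}=\sum_i\eps_i\one_{v^i(Y'\cap[b^i])}\quad\text{in }L^1(m),\qquad\sum_i\rho^{k-|v^i|}\omega(v^i)\leq C.
\]
\end{proposition}

\begin{proof}
The set of $\xi$ with $\xi^-\in(S^-\cap O^-)u$ and $\xi^+\in Y$ has positive $\widehat m$-measure, so it has $\mu$-measure $\gamma_1>0$. Put $\eta=\gamma_1/5$. Choose $N$ by Lemma~\ref{lem:cover} for $\BBB$ and $\mu$, and choose $U^-$ by Lemma~\ref{lem:local}.

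\emph{Step 1: a stopping procedure.} Given $\xi\in X$, call a time $j$ \emph{eligible} if $(\sigma^j\xi)^-\in R^-u$ and no word of $\BBB$ of length at most $N$ starts at position $j$. Starting from time $k$, make a \emph{trial} at the first eligible time $j\geq k$. If no word of $\BBB$ starts at $j$, stop and put $\tau_k=j$. Otherwise let $\ell>N$ be the length of the shortest such word, and make the next trial at the first eligible time that is at least $j+\ell$. Put $\tau_k=\infty$ if we never stop.

If $\tau_0\geq n$, then every eligible time in $[0,n)$ is covered by a word of $\BBB$ longer than $N$. Outside a set of exponentially small $\mu$-measure, at most $\eta n$ times are so covered.

Now consider the clopen set where $\xi^-\in(U^-\cap O^-)u$ and $\xi^+$ has no prefix in $\BBB$ of length at most $N$. It has measure at least $\gamma_1-\eta$. Outside an exponentially small set, it is visited at least $(\gamma_1-2\eta)n$ times in $[0,n)$ by Lemma~\ref{lem:LD}. By Lemma~\ref{lem:local}, we may also assume that all but $\eta n+O(1)$ of these times are eligible. Since $\gamma_1-3\eta>\eta$, it follows that $\mu(\tau_0\geq n)$ is exponentially small. As $\tau_k=k+\tau_0\circ\sigma^k$ and $\widehat m\lesssim\mu$, the measure $\widehat m(\tau_k\geq k+n)$ is exponentially small uniformly in $k$.

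When $\xi^+\notin Y$, let $\ell(\xi)$ be the length of its shortest prefix in $\BBB$, and put $\tau_k'=\tau_{\max(k,\ell(\xi))}$. The set where $\xi^+\notin Y$ and $\tau_k'\geq k+n$ has $\widehat m$-measure at most
\[
\widehat m(\tau_k\geq k+n)+\sum_{k<j\leq k+n/2}\widehat m(\tau_j\geq j+n/2)+\widehat m(k+n/2<\ell(\xi)<\infty).
\]
This too is exponentially small uniformly in $k$. Since $m^-(R^-u)>0$, we can choose $\rho<1$ and $C$ so that for every $k$ there is $x\in R^-u$ with
\begin{equation}\label{eqn:moment}
\int_{F(x)}\rho^{k-\tau_k(xy)}\,dm(y)+\int_{F(x)\setminus Y}\rho^{k-\tau_k'(xy)}\,dm(y)\leq C.
\end{equation}

\emph{Step 2: the representation.} Fix $k$ and such an $x$. Whether $j$ is a trial for $xy$ depends only on $y_{[0,j+N)}$. Suppose it is a trial when this word is $vb$, where $|v|=j$ and $|b|=N$. Then $xv\in R^-u$, so $vY'\subset F(x)$ by \eqref{eqn:rectangle}, and $\tau_k=j$ on $v(Y'\cap[b])$. Conversely, if $\tau_k(xy)=j$ then $\sigma^jy\in Y$.

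Thus, modulo null sets, $F(x)$ is a disjoint union of sets $v(Y'\cap[b])$ with $|v|=\tau_k$. In the same way, $F(x)\setminus Y$ is a disjoint union of such sets with $|v|=\tau_k'$; here we use that $v$ contains the shortest prefix in $\BBB$. Since $Y'\subset F(x)$, subtracting the second union from the first gives the representation of $\one_{Y'}$.

Discard the words $b$ with $m(Y'\cap[b])=0$. The remaining pieces have measure $\gtrsim\omega(v)$ by \eqref{eqn:conformal}, so \eqref{eqn:moment} gives the required bound.
\end{proof}

\subsection{The spectral gap}

Let $\HHH$ be the Banach algebra of complex functions on $A^\NN$ with norm $\|g\|=\|g\|_\infty+|g|_\theta$. Here $|g|_\theta$ is the least constant such that $g$ varies by at most $|g|_\theta\theta^j$ on each cylinder of length $j\geq0$. Take $\theta<1$ so close to $1$ that $\HHH$ contains $\ph$ and the one-sided observables under consideration. Increase $\rho$ if necessary so that $\theta\leq\rho<1$. The transfer operator
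\[
Tf(y)=\sum_{a:\,ay\in X^+}e^{\ph(ay)}f(ay)
\]
acts on $L^1(m)$. It satisfies $\int Tf\cdot g\,dm=\int f\cdot g\circ\sigma\,dm$ for bounded $g$, and $T^n\one\leq Q$.

For a word $v$ with $vY'\subset X^+$ and for $g\in\HHH$, let $\langle v,g\rangle$ be the function that vanishes off $vY'$ and satisfies
\[
\langle v,g\rangle(vy)=e^{-S_{|v|}\ph(vy)}g(y)\qquad(y\in Y').
\]
Then $\int|\langle v,g\rangle|\,dm=\int_{Y'}|g|\,dm$ and $T\langle av,g\rangle=\langle v,g\rangle$. Define
\[
\|f\|_B=\inf\Big\{\sum_i\rho^{-|v^i|}\|g_i\|\ \Big|\ f=\sum_i\langle v^i,g_i\rangle\text{ in }L^1(m)\Big\}.
\]
The space $B$ of functions with finite norm is a quotient of an $\ell^1$-sum of copies of $\HHH$. So it is a Banach space, it embeds continuously in $L^1(m)$, and its bounded functions are dense. For $\psi\in\HHH$ we have $\psi\langle v,g\rangle=\langle v,g\,\psi(v\,\cdot)\rangle$, and hence $\|\psi f\|_B\leq\|\psi\|\|f\|_B$.

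\begin{proposition}\label{prop:qc}
On $B$, the powers of $T$ are uniformly bounded, and the essential spectral radius of $T$ is at most $\rho$.
\end{proposition}

\begin{proof}
Let $g\in\HHH$ and $k\geq0$. Proposition~\ref{prop:selfsim} gives $\one_{Y'}g=\sum_i\eps_i\langle v^i,g_i\rangle$, where
\[
g_i(y)=\one_{[b^i]}(y)\,e^{S_{|v^i|}\ph(v^iy)}g(v^iy),\qquad\|g_i\|\lesssim\omega(v^i)(\|g\|_\infty+\theta^k|g|_\theta).
\]
Applying $T^k$ deletes the first $k$ letters of each $v^i$. Therefore
\begin{equation}\label{eqn:LY}
\|T^k(\one_{Y'}g)\|_B\lesssim\|g\|_\infty+\theta^k|g|_\theta,
\end{equation}
uniformly in $k$.

If $|v|\geq n$, then $\|T^n\langle v,g\rangle\|_B\leq\rho^{n-|v|}\|g\|$. If $k=n-|v|>0$, then $T^n\langle v,g\rangle=T^k(\one_{Y'}g)$. These facts and \eqref{eqn:LY} give $\sup_n\|T^n\|_B<\infty$.

In the second case, write $g=g'+g''$, where $g'$ depends on the first $k$ coordinates, $\|g'\|\leq\|g\|$, $\|g''\|_\infty\leq\theta^k|g|_\theta$ and $|g''|_\theta\leq2|g|_\theta$. By \eqref{eqn:LY}, we have $\|T^k(\one_{Y'}g'')\|_B\lesssim\rho^{n-|v|}\|g\|$. So the image of the unit ball under $T^n$ lies within distance $O(\rho^n)$ of a bounded subset of the finite-dimensional space spanned by the functions $T^{|w|}\one_{Y'\cap[w]}$ with $|w|\leq n$. The bound on the essential spectral radius follows from Nussbaum's formula \cite{Nu}.
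\end{proof}

Consequently
\begin{equation}\label{eqn:spectral}
T^n=\sum_j\alpha_j^n\Pi_j+O(\rho_1^n)
\end{equation}
for some $\rho_1<1$, finitely many eigenvalues $\alpha_j$ of modulus one, and finite-rank projections $\Pi_j$. Each $\Pi_j$ is the Ces\`aro limit of $\alpha_j^{-n}T^n$, so it takes bounded functions to bounded functions. By density, its whole range consists of bounded functions.

The Ces\`aro limit $h\in B$ of $T^n\one_{Y'}/m(Y')$ is a bounded probability density with $Th=h$. The natural extension of $hm$ is dominated and invariant, so $hm=\mu^+$ by Lemma~\ref{lem:dominated} and uniqueness.

Suppose $Tf=\alpha_jf$ with $0\neq f\in B$. Then $T|f|\geq|f|$, and the two sides have the same integral, so $T|f|=|f|$. As before, $|f|$ is a multiple of $h$. Equality in the triangle inequality now shows that $e=f/h$ satisfies $e=\alpha_j\,e\circ\sigma$ almost everywhere for $\mu^+$. Since $\sigma^p$ is mixing on each $X_i$, the function $e$ is constant on each $X_i$. Hence the $\alpha_j$ are $p$th roots of unity, and they are simple eigenvalues.

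\subsection{Correlations and the central limit theorem}

Let $\PPP\psi=T(\psi h)/h$ be the transfer operator of $\mu^+$. For $\psi\in\HHH$, let $\bar\psi$ be the function equal to $\int\psi\,d\mu_i$ on $X_i$. By \eqref{eqn:spectral}, the function $\PPP^n(\psi-\bar\psi)$ is within $O(\rho_1^n\|\psi\|)$ in $L^1(\mu^+)$ of a function that is constant on each $X_i$. Its mean on each $X_i$ is zero, so
\begin{equation}\label{eqn:decay}
\|\PPP^n(\psi-\bar\psi)\|_{L^1(\mu^+)}\lesssim\rho_1^n\|\psi\|.
\end{equation}
This proves (a) for one-sided observables. For two-sided ones, approximate both by functions of the coordinates in $[-\eps n,\eps n]$, with exponentially small error. Then compose with a power of $\sigma^p$ to make them one-sided. The resulting norms are $O(\theta^{-2\eps n})$, so \eqref{eqn:decay} gives (a) when $\eps$ is small.

For (b) and (c), Sinai's lemma lets us assume $\psi\in\HHH$. The function $\bar\psi-\int\psi\,d\mu$ is the coboundary of a bounded function. The functions in \eqref{eqn:decay} are uniformly bounded, so their $L^2$ norms are summable. Gordin's theorem \cite{Go} states that this summability gives the central limit theorem, with zero variance exactly for $L^2$ coboundaries. This proves (b).

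\subsection{Analyticity of pressure}

The operators $T_sf=T(e^{s\psi}f)$ on $B$ depend analytically on $s$. By perturbation theory for simple eigenvalues \cite[Chapter VII]{Ka}, for small $s$ we have
\[
I_n(s):=\int e^{sS_n\psi}\,d\mu=\int T_s^nh\,dm=\sum_jc_j(s)\alpha_j(s)^n+O(\rho_2^n).
\]
Here $\rho_2<1$, the functions $c_j,\alpha_j$ are analytic, and we number them so that $c_0(0)=\alpha_0(0)=1$.

Let $s$ be small and real. The power series $\sum_nI_n(s)\zeta^n$ is meromorphic for $|\zeta|<1/\rho_2$. It has a pole at $1/\alpha_0(s)$, and no other pole near the positive axis. Its coefficients are positive, so by Pringsheim's theorem its radius of convergence is $1/\alpha_0(s)$. It remains to show that
\begin{equation}\label{eqn:pressure}
\limsup_{n\to\infty}\tfrac1n\log I_n(s)=P(\ph+s\psi).
\end{equation}

The upper bound holds because $\mu$ is dominated. For the lower bound, put $\omega_s(z)=\omega(z)\exp(\sup_{[z]}sS_{|z|}\psi)$. By $\widehat m\lesssim\mu$, \eqref{eqn:conformal} and (A2),
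\begin{align*}
I_n(s)&\gtrsim\sum_{z\in\GGG_n}\omega_s(z)\,(m^-\times m^+)\{(x,y)\mid xzy\in X\}\\
&\geq\kappa_0^2\,\omega_s(\GGG_n)-e^{n|s|\|\psi\|_\infty}\Delta_n.
\end{align*}
We have $P(\ph+s\psi)\geq-|s|\|\psi\|_\infty$. For small $s$, both the last term and $\omega_s((\CCC^p\cup\CCC^s)_n)$ therefore have exponential growth rate strictly less than $P(\ph+s\psi)$. The decomposition then forces $\limsup_n\frac1n\log\omega_s(\GGG_n)=P(\ph+s\psi)$, and \eqref{eqn:pressure} follows. Thus $P(\ph+s\psi)=\log\alpha_0(s)$, which proves (c).\qed

\section{Proof of Theorem~\ref{thm:free}}\label{sec:pffree}

We return to the weights of \S\ref{sec:results}. We may assume that $\GGG$ contains the empty word. Inequality \eqref{eqn:bowen} is still available, but Lemma~\ref{lem:count} is not.

\subsection{A Kraft inequality}

Say that $y\in A^\NN$ \emph{begins with} the pair $(v,v')$ if it has a prefix $vuv'$ with $|u|\leq t$.

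\begin{lemma}\label{lem:kraft}
Let $\DDD\subset\GGG\times\GGG$, and suppose that no sequence begins with more than $J$ elements of $\DDD$. Then
\[
\sum_{(v,v')\in\DDD}\omega(v)\omega(v')\leq K_0J,\qquad\text{where }K_0=(t+1)^2e^{2V+2bt}.
\]
\end{lemma}

\begin{proof}
We may assume that all the words involved have length at most $N$. Let $\Sigma$ be the sum. Glue any $k$ pairs from $\DDD$ to get a word of length at most $2k(N+t)$. Given this word and the lengths of the connecting words, we can read off the pairs from left to right with at most $J$ choices at each step. By \eqref{eqn:bowen},
\[
\Sigma^k\leq(K_0J)^k\sum_{n\leq2k(N+t)}\omega(\LLL_n).
\]
The last sum is subexponential in $k$, so $\Sigma\leq K_0J$.
\end{proof}

\begin{lemma}\label{lem:maxineq}
For every probability measure $\lambda$ on $X^+$ and $\lambda$-almost every $y$,
\[
\sup\big\{\omega(y_{[0,n)})/\lambda[y_{[0,n)}]\ \big|\ y_{[0,n)}\in\GGG\big\}<\infty.
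\]
\end{lemma}

\begin{proof}
Consider the words $v\in\GGG$ with $\omega(v)>R\lambda[v]$ that have no proper prefix of the same kind. Apply Lemma~\ref{lem:kraft} with $v'$ empty and $J=1$. It shows that these words have total weight at most $K_0$. So the supremum exceeds $R$ on a set of measure at most $K_0/R$.
\end{proof}

\subsection{A conditional Gibbs property}

Let $\nu$ be a $\GGG$-regular ergodic equilibrium state, with $M$ and $Z$ as in Definition~\ref{def:regular}. We may replace $Z$ by any subset of positive measure. Put
\[
f(\xi)=-\log\nu(\xi_0\mid\xi^-)+\ph(\xi)-P(\ph).
\]
Then $f$ is integrable and $\int f\,d\nu=0$. By the chain rule,
\begin{equation}\label{eqn:chain}
\nu(\xi_{[0,n)}\mid\xi^-)=e^{S_n\ph(\xi)-nP(\ph)-S_nf(\xi)}\leq\omega(\xi_{[0,n)})\,e^{-S_nf(\xi)}.
\end{equation}

\begin{lemma}\label{lem:coboundary}
There is a finite measurable function $g$ with $f=g-g\circ\sigma$ almost everywhere.
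\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:maxineq} to the conditional measures $\nu(\cdot\mid\xi^-)$. By \eqref{eqn:chain}, the function $f^*(\xi)=\sup\{S_nf(\xi)\mid\xi_{[0,n)}\in\GGG\}$ is finite almost everywhere. Shrink $Z$ so that $f^*\circ\sigma^i$ and $|f|\circ\sigma^i$ are bounded on $Z$ for $|i|\leq2M$. By regularity, $S_nf$ is then bounded above on $Z\cap\sigma^{-n}Z$, uniformly in $n\geq0$.

Almost every point visits $Z$, so
\[
g(\xi)=\sup\{S_nf(\xi)\mid n\geq0,\ \sigma^n\xi\in Z\}
\]
is finite almost everywhere. The function $e=g-g\circ\sigma-f$ is nonnegative, and $\frac1nS_ne\to0$ in measure. The ergodic theorem gives $e=0$.
\end{proof}

Shrink $Z$ again so that $|g|\circ\sigma^i\leq C$ on $Z$ for $|i|\leq M$. Suppose $\xi\in Z\cap\sigma^{-n}Z$ with $n>2M$, and let $v=\xi_{[i,n-k)}\in\GGG$ be as in Definition~\ref{def:regular}. Then \eqref{eqn:chain} gives
\begin{equation}\label{eqn:condgibbs}
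\nu\big(v\mid(\sigma^i\xi)^-\big)\leq e^{2C}\omega(v).
\end{equation}
Let $\DDD^\nu$ be the collection of all words $v$ that arise in this way. The set of points in $[v]$ at which the conditional probability of $v$ is at most $e^{2C}\omega(v)$ has measure at most $e^{2C}\omega(v)$. Hence
\[
\nu(Z\cap\sigma^{-n}Z)\leq e^{2C}\sum_{0\leq i,k\leq M}\omega(\DDD^\nu_{n-i-k}).
\]
By the mean ergodic theorem, for all large $N$,
\begin{equation}\label{eqn:linear}
\sum_{n\leq N}\omega(\DDD^\nu_n)\gtrsim N.
\end{equation}

\subsection{Uniqueness}

Suppose $\nu_1\neq\nu_2$ are both $\GGG$-regular ergodic equilibrium states. Choose a word $w$ with $\nu_1[w]\neq\nu_2[w]$. By Egorov's theorem, we may shrink the two sets $Z$ so that on each of them the forward and backward frequencies of $w$ converge uniformly. There is then $L$ such that no word of length at least $L$ is both a suffix of a word in $\DDD^{\nu_1}$ and a prefix of a word in $\DDD^{\nu_2}$.

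Let $\DDD$ be the set of pairs in $\DDD^{\nu_1}\times\DDD^{\nu_2}$ whose entries have length at most $N$. Suppose that $y$ begins with two pairs $(v,v')$ and $(\tilde v,\tilde v')$ from $\DDD$ of the same total length, and that $vuv'$ is the corresponding prefix for the first pair. If $|\tilde v|\geq|v|+t+L$, then $y_{[|vu|,|\tilde v|)}$ has length at least $L$ and is both a suffix of $\tilde v$ and a prefix of $v'$. This is impossible.

So for each total length there are at most $t+L$ possible values of $|v|$. Given $y$, the pair is determined by the total length, $|v|$ and $|u|$. Thus Lemma~\ref{lem:kraft} applies with $J=2N(t+L)(t+1)$. Together with \eqref{eqn:linear} this gives $N^2\lesssim N$, a contradiction.

\subsection{The Bernoulli property}

Almost every point of $Z$ returns to $Z$ infinitely often, with some value of $i$ in \eqref{eqn:condgibbs} recurring. So on a set of positive measure there are infinitely many $n$ with $\xi_{[0,n)}\in\GGG$ and $\nu(\xi_{[0,n)}\mid\xi^-)\leq e^{2C}\omega(\xi_{[0,n)})$. Lemma~\ref{lem:maxineq} with $\lambda=\nu^+$ shows that almost everywhere on this set,
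\[
\limsup_{n\to\infty}\frac{\nu^+[\xi_{[0,n)}]}{\nu(\xi_{[0,n)}\mid\xi^-)}>0.
\]
If $\nu$ were singular with respect to $\nu^-\times\nu^+$, this ratio would tend to $0$ almost everywhere for $\nu$, by martingale convergence. Hence Theorem~\ref{thm:berbee} applies.\qed

\section{Proof of Proposition~\ref{prop:sharp}}\label{sec:pfexample}

Let $\omega_0(w)$ be the product of the values of $e^\ph$ on the letters of $w$. The generators have total weight $1$. Their mean length is finite, because $\sum_jm_j^24^{-j}\leq\sum_jj^{-3/2}<\infty$. We say that $\mathtt a^j\mathtt0^\ell\mathtt b^j$ has \emph{scale} $j$ and that $\mathtt1$ has scale $0$.

\subsection{The decomposition}

Let $\CCC^s$ consist of the empty word and of the words in $\LLL$ that begin with a run $\mathtt b^J$, $J\geq1$, and contain no longer run of $\mathtt a$'s or $\mathtt b$'s. Let $\CCC^p$ consist of the words $\mathtt1^n$, $n\geq0$, and of the words in $\LLL$ that end with a run $\mathtt a^J$, $J\geq1$, and contain no longer run of $\mathtt a$'s or $\mathtt b$'s.

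A word of $\LLL$ containing neither $\mathtt a$ nor $\mathtt b$ is $\mathtt0^n$ or $\mathtt1^n$. In any other word, choose a longest run of $\mathtt a$'s or $\mathtt b$'s. By symmetry we may suppose that it is $\mathtt a^J$. Write the word as $c\,\mathtt0^\ell s$, where $c$ ends with this run and $\ell$ is maximal. Then $c\in\CCC^p$. Either $s$ is a power of $\mathtt b$, or it begins with the complete closing run of the same generator, which must have length $J$. In both cases $s\in\CCC^s$.

\subsection{The partition sums}

A nonempty word of $\CCC^s$ consists of $\mathtt b^J$, then a concatenation of generators of scale at most $J$, and then a prefix of such a generator. Put $\gamma_J=2^{-J}J^{-3/4}$. The generators of scale at most $J$ have length $\lesssim1/\gamma_J$. Their total weight is at most $1-m_{J+1}4^{-J-1}\leq1-\kappa\gamma_J$, for some $\kappa>0$ independent of $J$. Since the mean length is finite, there is $\eps>0$, independent of $J$, such that
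\[
\sum_{g\text{ of scale}\,\leq J}\omega_0(g)\,e^{\eps\gamma_J|g|}\leq1.
\]
By induction on $k$, their concatenations of length $k$ have total weight at most $e^{-\eps\gamma_Jk}$. Their prefixes have total weight $\lesssim1+\sum_{j\leq J}m_j2^{-j}\lesssim J^{1/4}$. Therefore, for $n\geq2$,
\[
\omega_0(\CCC^s_n)\lesssim\sum_{J\geq1}2^{-J}J^{1/4}e^{-\eps\gamma_Jn}=\sum_{J\geq1}J\gamma_Je^{-\eps\gamma_Jn}\lesssim\frac{\log n}n.
\]
For the last step, split the sum at $J=2\log_2n$. The tail is $O(n^{-2}\log n)$, and $\sum_J\gamma_Je^{-\eps\gamma_Jn}\lesssim1/n$ because $\gamma_{J+1}\leq\gamma_J/2$. The same bound holds for $\CCC^p$ by symmetry, since $\omega_0(\mathtt1^n)$ decays exponentially.

\subsection{Two equilibrium states}

The decomposition shows that $\omega_0(\LLL_n)$ grows at most polynomially, so $P(\ph)\leq0$. The point mass at the fixed point $\cdots\mathtt{000}\cdots$ has $h+\int\ph=0$. Hence $P(\ph)=0$, this point mass is an equilibrium state, and $\omega=\omega_0$. In particular, $a_n=O(n^{-1}\log n)$.

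Finally, concatenate independent generators, choosing $g$ with probability $\omega_0(g)$. The mean length is finite, so this defines an ergodic invariant measure $\nu$. The generators can be read off uniquely from the resulting sequence. By Abramov's formula,
\[
h(\nu)=\frac{-\sum_g\omega_0(g)\log\omega_0(g)}{\sum_g\omega_0(g)|g|}=-\int\ph\,d\nu.
\]
So $\nu$ is a second ergodic equilibrium state.\qed

\end{document}
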